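\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{hypo}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gs}{\varphi_{\mathrm{gs}}}
\newcommand{\Pgs}{P_{\mathrm{gs}}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of local decay for weak interactions]
{A Short Proof of Local Decay for Weak Interactions with Massless Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

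\begin{document}

\begin{abstract}
We study a Hamiltonian describing the decay of the boson $Z^0$ into a massless
neutrino--antineutrino pair. Barbaroux, Faupin and Guillot showed that, at small
coupling, localized states with energy below the boson mass relax to the ground
state. We give a short, self-contained proof of their theorem under the same
hypotheses, and we improve the rate from $\la t\ra^{-s+\mu}$ to $\la t\ra^{-s}$.
The proof uses radial translations and one differential inequality. It involves
no decomposition into energy scales.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of a quantum field model in which the
boson $Z^0$ decays into a neutrino and an antineutrino, both taken to be
massless. The model was analyzed by Barbaroux, Faupin and Guillot \cite{BFG},
after related work on the bosons $W^\pm$ \cite{ABFG}. It has spatial and
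ultraviolet cutoffs but no infrared regularization, and its ground state energy
lies at the edge of the continuous spectrum.

The main theorem of \cite{BFG} is a local decay estimate that holds uniformly
down to the ground state energy. Its proof, the only one that we know of, works
scale by scale. Spectral gaps for a sequence of infrared cutoff Hamiltonians are
obtained by induction, as in \cite{Pi}. They lead to a Mourre estimate at each
scale, with a conjugate operator depending on the scale, as in \cite{FGS,ABFG}.
The propagation theorem of \cite{HSS} is applied at each scale, and the results
are summed by means of Hardy inequalities in Fock space, as in \cite{BF}.

We show that all these steps can be dispensed with. We use a single conjugate
operator, the generator of radial translations, and we read off the time decay
from a first order differential inequality. The same translations give the
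existence and uniqueness of the ground state. No estimate from \cite{BFG} and no
abstract theorem of Mourre theory is used.

Section~\ref{S2} describes the model, states the results and relates the method
to earlier work. The ground state is constructed in Section~\ref{S3}, and local
decay is proven in Section~\ref{S4}. Three elementary lemmas are verified in
Appendices~\ref{appA} and~\ref{appB}.

\section{The model and the results}\label{S2}

\subsection{The model}

\subsubsection{The free Hamiltonian}
Units are chosen so that $\hbar=c=m_{Z^0}=1$, and scalar products are antilinear
in the first argument. A fermion is labeled by $\xi=(p,\nu)$, where
$p\in\R_+=[0,\infty)$ is the modulus of its momentum and $\nu=(j,m_j,\kappa_j)$
runs over the countable set $\mathcal A$ of angular quantum numbers. (Any further
finite multiplicity can be included in $\mathcal A$.) A boson is labeled by
$\xi_3\in\Sigma_3=\R^3\times\{-1,0,1\}$, and $k$ denotes its momentum. The two
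fermion species anticommute, so we place them in one Fock space:
\[
 \cH:=\mathfrak F_a(\mathfrak h)\otimes\mathfrak F_s(L^2(\Sigma_3)),\qquad
 \mathfrak h:=L^2(\R_+\times\mathcal A)\oplus L^2(\R_+\times\mathcal A).
\]
We write $b_+(\xi)$, $b_-(\xi)$, $a(\xi_3)$ for the annihilation operators of
neutrinos, antineutrinos and bosons, $N$ for the total number of fermions, $N_Z$
for the number of bosons, and $P_\Omega$ for the projection onto the vacuum
$\Omega$. With $\omega_3(k):=(|k|^2+1)^{1/2}$, the free Hamiltonian is
\[
 H_0:=\dG(p)\otimes\one+\one\otimes\dG(\omega_3).
\]
Note that $N_Z\le H_0$ and
\begin{equation}\label{eq:gap}
 N+H_0\ge \one-P_\Omega .
\end{equation}

\subsubsection{The interaction Hamiltonian}
By a \emph{kernel} we mean a pair $Y=(Y^{(1)},Y^{(2)})$ of functions of
$(\xi_1,\xi_2,\xi_3)$, and $\|Y\|$ is its $L^2$ norm. We set
\begin{gather*}
 W(Y):=\int b_+^*(\xi_1)b_-^*(\xi_2)\big(Y^{(1)}a(\xi_3)+Y^{(2)}a^*(\xi_3)\big)
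 \,d\xi_1d\xi_2d\xi_3,\\
 H_I(Y):=W(Y)+W(Y)^* .
\end{gather*}
The kernel $F$ of the model is built from the spherical waves of the massless
Dirac operator,
\begin{equation}\label{eq:waves}
 \psi_\pm(\xi,x)=(2\pi)^{-3/2}\,p\int_{S^2}e^{ip\,n\cdot x}\,
 \mathcal Y^\pm_\nu(n)\,dn .
\end{equation}
Here the spinor harmonics $\mathcal Y^\pm_\nu$ are orthonormal in
$L^2(S^2;\C^4)$ and do not depend on $p$. Rayleigh's expansion of a plane wave
turns \eqref{eq:waves} into the usual expression in spherical Bessel functions;
see \cite[Section~4.6]{Th}. Let $\widetilde\psi_-$ be $\psi_-$ with the signs of
$m_j$ and $\kappa_j$ reversed. Then $F^{(l)}:=h^{(l)}G^{(l)}$ for $l=1,2$, where
\begin{equation}\label{eq:h}
 h^{(1)}:=\int_{\R^3}f(|x|)\,\overline{\psi}_+(\xi_1,x)\gamma^\mu(1-\gamma_5)
 \widetilde\psi_-(\xi_2,x)\,
 \frac{e_\mu(\xi_3)\,e^{ik\cdot x}}{\sqrt{2\omega_3(k)}}\,dx ,
\end{equation}
and $h^{(2)}$ is obtained by conjugating the last fraction. The $\gamma$'s are the
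Dirac matrices, $\overline\psi=\psi^\dagger\gamma^0$, the polarization vectors
$e_\mu$ are locally bounded, and $f$, $G^{(1)}$, $G^{(2)}$ are cutoff functions.

\subsubsection{The total Hamiltonian}
For $g\ge0$ small, we define
\[
 H:=H_0+gH_I(F),\qquad E:=\inf\sigma(H),
\]
as a form sum with form domain $\D(H_0^{1/2})$; see Section~\ref{S3.1}. The form
sum extends the self-adjoint operator sum considered in \cite{BFG}, so the two
coincide.

\subsection{Main results}
The following assumptions are those of the main theorem of \cite{BFG}. They are
in force throughout the paper.

\begin{hypo}\label{hyp1}
The function $f$ is smooth and compactly supported in $[0,\infty)$. The functions
$G^{(l)}$ are bounded, and they vanish when $(p_1,p_2,k)$ lies outside a fixed
compact subset of $\R_+\times\R_+\times\R^3$.
\end{hypo}

\begin{hypo}\label{hyp2}
The functions $G^{(l)}$ are twice differentiable in $(p_1,p_2)$, and these first
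and second derivatives are bounded uniformly in all variables.
\end{hypo}

\begin{theo}[Existence of a ground state]\label{thm:GS}
There exist $g_0,C>0$ such that $E$ is a simple eigenvalue of $H$ for
$0\le g\le g_0$. The normalized ground state $\gs$ satisfies
$\|(N+H_0)^{1/2}\gs\|^2\le Cg$.
\end{theo}

Let $\Pgs$ be the projection onto $\gs$. To a one-fermion state $u$ corresponds
the momentum wave function
$\check u(\mathbf p)=p^{-1}\sum_\nu u(p,\nu)\mathcal Y^\pm_\nu(\mathbf p/p)$,
$p=|\mathbf p|$. The modulus $q=|i\nabla_{\mathbf p}|$ of the position is the
nonnegative self-adjoint operator on $\mathfrak h$ with
$\|qu\|=\|\nabla\check u\|_{L^2(\R^3)}$ for each species. We set
\[
 Q:=\dG(q),\qquad
 \hat\chi(r):=\int e^{ir\lambda}\chi(\lambda)\,d\lambda,\qquad
 M_\chi:=\int(1+|r|)\,|\hat\chi(r)|\,dr ,
\]
and $\la x\ra:=(1+x^2)^{1/2}$.

\begin{theo}[Local decay and relaxation to the ground state]\label{thm:main}
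Let $\varepsilon>0$. There exist $g_0,C>0$ such that, for $0\le g\le g_0$,
$\chi\in C_0^\infty((-\infty,m_{Z^0}-\varepsilon);\R)$, $0<s\le1$ and $t\in\R$,
\begin{equation}\label{eq:decay}
 \big\|\la Q\ra^{-s}\big(e^{-itH}\chi(H)-e^{-itE}\chi(E)\Pgs\big)\la Q\ra^{-s}\big\|
 \le CM_\chi\la t\ra^{-s}.
\end{equation}
If moreover $O_s:=\la Q\ra^sO\la Q\ra^s$ is bounded and
$\phi=\chi(H)\la Q\ra^{-s}\psi$ with $\psi\in\cH$, then
\begin{equation}\label{eq:relax}
 \big|\la\phi,e^{itH}Oe^{-itH}\phi\ra-|\la\gs,\phi\ra|^2\la\gs,O\gs\ra\big|
 \le CM_\chi^2\|O_s\|\|\psi\|^2\la t\ra^{-s}.
\end{equation}
\end{theo}

This contains \cite[Theorem~2.6]{BFG}, where the rate is $\la t\ra^{-s+\mu}$ for
any $0<\mu<s$. The left side of \eqref{eq:decay} is homogeneous in $\chi$, so the
constant must depend on $\chi$; we have made this dependence explicit.

The operator $H-i\eta H'$, where $H'$ is the commutator of $H$ with a conjugate
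operator, and the idea of differentiating its resolvent in $\eta$ are due to
Mourre \cite{Mo}. They were applied to time decay in \cite{JMP}. Translations of
the field energy were used for spectral deformation by Jak\v si\'c and Pillet
\cite{JP}, and the isometric semigroup of radial translations was brought into
Mourre theory by H\"ubner and Spohn \cite{HS}. This approach was developed in
\cite{Sk,DJ,GGM1,GGM2} and applied to scattering for the $W^\pm$ model in
\cite{AF}. Here it gives $H'=N+O(g)$, whose positivity does not degenerate near
$E$. Bony and Faupin \cite{BF} pointed out that uniform local decay might be
obtained in this way, and that infrared singularities of the higher commutators
are the obstacle. For the same reason, radial translations were ruled out in
\cite{BFG}. Indeed $F$ vanishes only linearly at $p_1=0$ and at $p_2=0$, so the
second commutator contains a term creating a fermion at the sharp momentum $p=0$.

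Our proof adds two observations. First, the second commutator only has to be
evaluated on vectors of the form $(H-i\eta H'-z)^{-1}\psi$ and their analogues
for the adjoint. The positivity of $H'$ forces such vectors to contain very few
soft fermions, and this controls the singular term
(Proposition~\ref{prop:comm}). Second, the ground state need not be projected
out. We let $z$ run along a line $\im z=-c\eta$ passing just below $E$. On this
line $|e^{-itz}|=e^{-c\eta t}$, and the integral of this factor over $\eta$ is
the decay rate $1/t$.

Below, $g$ is small and $C$ denotes constants that are independent of $g$ and of
the parameters $\tau,\eta,z,t$. In Section~\ref{S4} they may depend on
$\varepsilon$.

\section{Relative bounds and existence of a ground state}\label{S3}

\subsection{Bounds on the interaction}\label{S3.1}
For a kernel $Y$ and $0<\tau\le1$, let
\[
 Y':=(\partial_{p_1}+\partial_{p_2})Y,\qquad
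 Y_\tau:=Y(p_1+\tau,p_2+\tau),\qquad
 Y^<:=\one_{\{\min(p_1,p_2)<\tau\}}Y ,
\]
the other variables being unchanged. The next lemma, proven in
Appendix~\ref{appA}, is all that we need to know about $F$.

\begin{lem}\label{lem:kernel}
The kernels $F$, $F'$ and $p_1^{-1/2}F$ are square integrable, and
\begin{gather*}
 \|F^<\|\le C\tau^{3/2},\qquad \|p_1^{-1/2}F^<\|\le C\tau,\qquad
 \|(F')^<\|\le C\tau^{1/2},\\
 \|F_\tau-F-\tau F'\|\le C\tau^2,\qquad \|(F')_\tau-F'\|\le C\tau .
\end{gather*}
\end{lem}

Let $K:=\one+N+H_0$, let $\cH_+:=\D(K^{1/2})$ with norm $\|u\|_+:=\|K^{1/2}u\|$,
and let $\cH_-\supset\cH$ be its antidual. Forms on $\cH_+$ are regarded as
operators from $\cH_+$ to $\cH_-$, and $O(\cdot)$ refers to the norm of such
operators. The following standard bounds are proven in Appendix~\ref{appB}.

\begin{lem}\label{lem:form}
For every kernel $Y$,
\[
 |\la v,W(Y)u\ra|\le2\|Y\|\|v\|_+\|u\|_+,\qquad
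 \pm H_I(Y)\le4\|p_1^{-1/2}Y\|\,(H_0+1).
\]
\end{lem}

In particular the form sum $H$ is self-adjoint for small $g$, and
\begin{equation}\label{eq:energy}
 H\ge\tfrac12H_0-Cg,\qquad E\le\la\Omega,H\Omega\ra=0 .
\end{equation}

\subsection{Radial translations}
Let $(s_\tau u)(p):=\one_{\{p\ge\tau\}}u(p-\tau)$ on $\mathfrak h$, and let
$S=S_\tau:=\Gamma(s_\tau)\otimes\one$. This is a strongly continuous semigroup of
isometries. The operator
\[
 \Pi:=\one-SS^*
\]
is the projection onto the states having at least one fermion of momentum
$p<\tau$. It commutes with $N$ and $H_0$, and $\Pi\Omega=0$. We have $NS=SN$ and
$H_0S=S(H_0+\tau N)$. Hence $S$ and $S^*$ are bounded on $\cH_+$, uniformly in
$\tau\le1$. As $\tau\to0$ they converge to $\one$ strongly in $\cH$, and therefore
weakly in $\cH_+$.

The relations $Sb^*(u)=b^*(s_\tau u)S$ and $b(u)S=Sb(s_\tau^*u)$ give
$SW(Y_\tau)=W(Y-Y^<)S$ and $W(Y)^*S=SW(Y_\tau)^*$. Moreover $W(Y^<)$ always
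creates a fermion with $p<\tau$. Thus
\begin{equation}\label{eq:shift}
 H_I(Y)S=SH_I(Y_\tau)+W(Y^<)S,\qquad W(Y^<)=\Pi W(Y^<).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:GS}}
As in \cite{BFS}, the ground state is a weak limit of infrared cutoff states that
overlap with $\Omega$. Translations provide the bound on their particle number.

Let $H^>:=H_0+gH_I(F-F^<)$. By Lemmas~\ref{lem:kernel} and~\ref{lem:form},
\begin{equation}\label{eq:cut}
 \pm(H-H^>)\le Cg\tau(H_0+1).
\end{equation}
Factorize $\cH=\Ran S\otimes\mathfrak F^<$, where $\mathfrak F^<$ is the Fock
space of the fermions with $p<\tau$. Then
$H^>=H_\tau\otimes\one+\one\otimes\dG(p)$, where $H_\tau$ is the compression of
$H$ to $\Ran S$. By \eqref{eq:shift} and the same two lemmas,
\[
 S^*HS=H+\tau N+gH_I(F_\tau-F)\ge E+\tau N-Cg\tau K .
\]
Since $S^*NS=N$ and $S^*H_0S\ge H_0$, it follows that
$H_\tau\ge E+\frac\tau2N-Cg\tau(H_0+1)$ on $\Ran S$. Tensoring with the identity
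of $\mathfrak F^<$ and using \eqref{eq:cut}, we obtain on $\cH$
\begin{equation}\label{eq:number}
 \tau\,\dG(\one_{\{p\ge\tau\}})\le2(H-E)+Cg\tau(H_0+1).
\end{equation}

Testing \eqref{eq:cut} on a minimizing sequence for $H$ and using
\eqref{eq:energy} gives $\inf\sigma(H_\tau)=\inf\sigma(H^>)\le E+Cg\tau$. So there
are unit vectors $u_\tau\in\Ran S$ with
$\la u_\tau,(H-E)u_\tau\ra\le Cg\tau+\tau^2$. They contain no fermion with
$p<\tau$, so \eqref{eq:gap}, \eqref{eq:energy} and \eqref{eq:number} yield
\[
 1-|\la\Omega,u_\tau\ra|^2\le\la u_\tau,(N+H_0)u_\tau\ra\le C(g+\tau).
\]
For small $g$, a weak limit point of $u_\tau$ as $\tau\to0$ is therefore nonzero.
It is annihilated by $(H-E)^{1/2}$, hence it is a ground state.

Now let $\varphi$ be any normalized ground state. By \eqref{eq:energy} and by
\eqref{eq:number} with $\tau\to0$, we have $\|(N+H_0)^{1/2}\varphi\|^2\le Cg$. By
\eqref{eq:gap}, no ground state is orthogonal to $\Omega$ if $g$ is small. Hence
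$E$ is simple. \qed

\section{Local decay}\label{S4}

We may assume that $\varepsilon<1$. We set $I:=(-\infty,1-\varepsilon)$ and
$c:=\varepsilon/8$.

\subsection{The conjugate operator}
Let $-B$ be the generator of $(S_\tau)$; formally $B=\dG(\partial_p)$. For
$\psi\in\D(B)$, the identities $S^*-\one=S^*(\one-S)$ and $\Pi=\Pi(\one-S)$ show
that
\begin{equation}\label{eq:B}
 \lim_{\tau\to0}\frac{\one-S}{\tau}\,\psi
 =\lim_{\tau\to0}\frac{S^*-\one}{\tau}\,\psi=B\psi,
 \qquad \|\Pi\psi\|\le\tau\|B\psi\| .
\end{equation}
The weight $Q$ enters only through the following fact, proven in
Appendix~\ref{appB}.

\begin{lem}\label{lem:weight}
We have $\D(Q)\subset\D(B)$ and $\|B\psi\|\le\|Q\psi\|$ for $\psi\in\D(Q)$.
\end{lem}

Define the symmetric form $H':=N+gH_I(F')$ on $\cH_+$. By \eqref{eq:shift} and
Lemmas~\ref{lem:kernel} and~\ref{lem:form},
\begin{equation}\label{eq:comm}
 [H,S]=\tau SH'+O(\tau^{3/2}),\qquad
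 [H',S]=g\,\Pi W((F')^<)S+O(\tau).
\end{equation}
The first term of $[H',S]$ is only $O(\tau^{1/2})$. It is the singular term
mentioned in Section~\ref{S2}. Finally, fix the phase of $\gs$ by
$\la\Omega,\gs\ra>0$. Theorem~\ref{thm:GS} and \eqref{eq:gap} give
\begin{equation}\label{eq:gs}
 \|\gs-\Omega\|\le C\sqrt g,\qquad |\la\gs,H'u\ra|\le C\sqrt g\,\|u\|_+ .
\end{equation}

\subsection{The positive commutator estimate and its consequences}
For $0<\eta\le1$ and $z=\lambda+iy$ with $\lambda\in I$ and $y\ge0$, let
\[
 L_\eta(z):=H-i\eta(H'-c)-z:\ \cH_+\to\cH_- ,\qquad d:=|E-z+ic\eta| .
\]

\begin{lem}\label{lem:res}
Let $g$ be small, depending on $\varepsilon$. For $L=L_\eta(z)$ or
$L=L_\eta(z)^*$, and $u\in\cH_+$,
\begin{equation}\label{eq:res1}
 2c\eta\|u\|_+^2+y\|u\|^2\le2|\la u,Lu\ra|+\eta|\la\Omega,u\ra|^2 .
\end{equation}
If $d\ge c\eta$, and in particular if $y=0$, then
\begin{equation}\label{eq:res2}
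 c\eta\|u\|_+^2+y\|u\|^2\le2|\la u,Lu\ra|+2\eta d^{-2}|\la\gs,Lu\ra|^2 ,
\end{equation}
and $R_\eta(z):=L_\eta(z)^{-1}:\cH_-\to\cH_+$ exists and has norm at most $C/\eta$.
\end{lem}

\begin{proof}
By \eqref{eq:gap}, $N+H_0-\lambda\ge4cK-P_\Omega$ for $\lambda\in I$. By
Lemma~\ref{lem:form}, for small $g$,
\[
 H+H'-\lambda-c\ge2cK-P_\Omega .
\]
This gives \eqref{eq:res1}, because
\[
 \re\big[(i+\eta)\la u,L_\eta(z)u\ra\big]
 =\eta\la u,(H+H'-\lambda-c)u\ra+y\|u\|^2 .
\]
Next,
$\la\gs,L_\eta(z)u\ra=(E-z+ic\eta)\la\gs,u\ra-i\eta\la\gs,H'u\ra$, and the same
holds for $L_\eta(z)^*$ with conjugated coefficients. If $d\ge c\eta$, then
\eqref{eq:gs} gives
\[
 |\la\Omega,u\ra|\le d^{-1}|\la\gs,Lu\ra|+C\sqrt g\,\|u\|_+ .
\]
Inserting this into \eqref{eq:res1} proves \eqref{eq:res2} for small $g$. From
\eqref{eq:res2} we get $\eta\|u\|_+\le C\|Lu\|_{\cH_-}$, both for $L_\eta(z)$ and
for its adjoint. This proves the last assertion.
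\end{proof}

\begin{lem}\label{lem:int}
For $\psi\in\cH$ and $\theta\in C_0^\infty(I)$,
\begin{gather}
 \int_I\big(\|R_\eta(\lambda)\psi\|_+^2+\|R_\eta(\lambda)^*\psi\|_+^2\big)\,d\lambda
 \le\frac C\eta\|\psi\|^2,\label{eq:L2}\\
 \Big\|\int\theta(\lambda)R_\eta(\lambda)\psi\,d\lambda\Big\|
 \le C\|\hat\theta\|_{L^1}\|\psi\| .\label{eq:wiener}
\end{gather}
\end{lem}

\begin{proof}
We compare $R:=R_\eta(\lambda)$ with $\widetilde R:=(H-i\eta K-\lambda)^{-1}$. The
form $iH+\eta K$ is bounded on $\cH_+$ and has real part $\eta\|\cdot\|_+^2$. It
is thus closed and sectorial, and $U(r):=e^{-r(iH+\eta K)}$ is a holomorphic
contraction semigroup \cite[Theorems~VI.2.1 and~IX.1.24]{Ka}. We have
\[
 \frac{d}{dr}\|U(r)\psi\|^2=-2\eta\|U(r)\psi\|_+^2,\qquad
 \widetilde R=i\int_0^\infty e^{ir\lambda}U(r)\,dr ,
\]
and likewise for the adjoints. Plancherel's theorem in $\cH_+$ gives
\eqref{eq:L2} for $\widetilde R$, and Fubini's theorem gives \eqref{eq:wiener} for
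$\widetilde R$. Now
\[
 R-\widetilde R=-i\eta\,R\,(K-H'+c)\,\widetilde R .
\]
By Lemma~\ref{lem:res}, $\|R\psi\|_+\le C\|\widetilde R\psi\|_+$, and the same
holds for the adjoints. This proves \eqref{eq:L2}. Consequently, for
$\psi'\in\cH$,
\[
 \int_I|\la\psi',(R-\widetilde R)\psi\ra|\,d\lambda
 \le C\eta\int_I\|R^*\psi'\|_+\|\widetilde R\psi\|_+\,d\lambda
 \le C\|\psi'\|\|\psi\| .
\]
Since $\|\theta\|_{L^\infty}\le\|\hat\theta\|_{L^1}$, \eqref{eq:wiener} follows.
\end{proof}

\subsection{Control of the second commutator}

\begin{prop}\label{prop:comm}
Let $\psi,\psi'\in\D(B)$ and $\lambda\in I$. Set $u:=R_\eta(\lambda)\psi$ and
$v:=R_\eta(\lambda)^*\psi'$. Then
\[
 \big|\la v,H'u\ra-\la B\psi',u\ra-\la v,B\psi\ra\big|\le C\eta\|v\|_+\|u\|_+ .
\]
\end{prop}

\begin{proof}
Let $L:=L_\eta(\lambda)$. We first estimate the soft part $\Pi v$. By
\eqref{eq:shift},
\[
 \Pi L^*(\one-\Pi)=g\,W\big(F^<+i\eta(F')^<\big)(\one-\Pi)
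 =O(\tau^{3/2}+\eta\tau^{1/2}).
\]
We apply \eqref{eq:res1} to $\Pi v$, which is orthogonal to $\Omega$. Since
$L^*v=\psi'$, this gives
\begin{align*}
 c\eta\|\Pi v\|_+^2
 &\le\big|\la\Pi v,\psi'\ra-\la\Pi v,L^*(\one-\Pi)v\ra\big|\\
 &\le\|\Pi v\|_+\big(\tau\|B\psi'\|+C(\tau^{3/2}+\eta\tau^{1/2})\|v\|_+\big),
\end{align*}
where we used \eqref{eq:B}. Hence
$\limsup_{\tau\to0}\tau^{-1/2}\|\Pi v\|_+\le C\|v\|_+$, with $C$ independent of
$\eta$. This supplies the factor $\tau^{1/2}$ that is missing in \eqref{eq:comm}:
\begin{equation}\label{eq:second}
 \limsup_{\tau\to0}\tau^{-1}|\la v,[H',S]u\ra|\le C\|v\|_+\|u\|_+ .
\end{equation}
On the other hand, $Lu=\psi$ and $L^*v=\psi'$ imply
\[
 \la v,[H,S]u\ra-i\eta\la v,[H',S]u\ra=\la v,[L,S]u\ra
 =\la(S^*-\one)\psi',u\ra+\la v,(\one-S)\psi\ra .
\]
Divide by $\tau$ and let $\tau\to0$. By \eqref{eq:comm} and the weak convergence
$S^*v\to v$ in $\cH_+$, the first term tends to $\la v,H'u\ra$. We conclude with
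\eqref{eq:B} and \eqref{eq:second}.
\end{proof}

\subsection{Uniform local decay}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\psi,\psi'\in\D(B)$ such that $\psi$, $\psi'$, $B\psi$, $B\psi'$ have norm at
most $1$. For $\theta\in C_0^\infty(I)$ and $t>0$, define
\[
 f_\eta(z):=\la\psi',R_\eta(z)\psi\ra,\qquad
 J_\eta(\theta):=\int\theta(\lambda)f_\eta(\lambda)\,d\lambda,\qquad
 \chi_t(\lambda):=e^{-it\lambda}\chi(\lambda).
\]

\smallskip
\noindent\textbf{The differential inequality.}
We have $\partial_\eta R_\eta=iR_\eta(H'-c)R_\eta$ and
$\partial_\lambda R_\eta=R_\eta^2$. With $u,v$ as in Proposition~\ref{prop:comm},
an integration by parts gives
\[
 \partial_\eta J_\eta(\theta)-icJ_\eta(\theta')
 =i\int\theta(\lambda)\la v,H'u\ra\,d\lambda .
\]
We insert Proposition~\ref{prop:comm}. The two terms containing $B$ are bounded by
\eqref{eq:wiener}, and the error is bounded by \eqref{eq:L2}. Together with
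\eqref{eq:wiener} for $J_\eta$ itself, this yields
\begin{equation}\label{eq:ode}
 |J_\eta(\theta)|+|\partial_\eta J_\eta(\theta)-icJ_\eta(\theta')|
 \le C\|\hat\theta\|_{L^1}.
\end{equation}
In particular $J_0(\theta):=\lim_{\eta\to0}J_\eta(\theta)$ exists and
$|J_0(\theta)|\le C\|\hat\theta\|_{L^1}$, so that $J_0$ is a distribution on $I$.
Since $(\chi_t)'=-it\chi_t+e^{-it\lambda}\chi'$, it follows from \eqref{eq:ode} that
\[
 \big|\partial_\eta\big(e^{-c\eta t}J_\eta(\chi_t)\big)\big|
 \le CM_\chi e^{-c\eta t}.
\]
Integrating over $0<\eta\le1$, we obtain
\begin{equation}\label{eq:J0}
 |J_0(\chi_t)|\le CM_\chi\Big(e^{-ct}+\frac1{ct}\Big)\le\frac{CM_\chi}{t}.
\end{equation}

\smallskip
\noindent\textbf{Identification of $J_0$ away from $E$.}
Let $f_0(z):=\la\psi',(H-z)^{-1}\psi\ra$ for $\im z>0$. Its boundary value is the
distribution
\[
 J(\theta):=\lim_{y\downarrow0}\int\theta(\lambda)f_0(\lambda+iy)\,d\lambda
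 =i\int_0^\infty\hat\theta(r)\la\psi',e^{-irH}\psi\ra\,dr .
\]
We claim that $J_0(\theta)=J(\theta)$ if $E\notin\supp\theta$. Let $z=\lambda+iy$
range over the set $Z:=\supp\theta+i[0,1]$. There
$d\ge\operatorname{dist}(E,\supp\theta)>0$. For small $\eta$,
Lemma~\ref{lem:res} shows that $f_\eta$ is holomorphic near $Z$, and that
$u_\eta:=R_\eta(z)\psi$ satisfies
\[
 c\eta\|u_\eta\|_+^2+y\|u_\eta\|^2\le2\|u_\eta\|+C_\theta .
\]
Hence $|f_\eta(z)|\le\|u_\eta\|\le C_\theta/y$. Fix $z\in Z$ with $y>0$ and let
$\eta\to0$. Then $\eta\|u_\eta\|_+\to0$, so $(H-z)u_\eta\to\psi$ in $\cH_-$.
Moreover $u_\eta$ is bounded in the form domain of $H$, because
$\la u_\eta,(H-\lambda)u_\eta\ra=\re\la u_\eta,\psi\ra$. As $\cH_+$ is dense in
that domain, every weak limit point of $u_\eta$ equals $(H-z)^{-1}\psi$. Thus
$f_\eta(z)\to f_0(z)$.

For any $w$ holomorphic near $Z$, we have the classical formula (compare
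\cite[Theorem~3.1.11]{Ho})
\[
 \int\theta(\lambda)w(\lambda)\,d\lambda
 =\int(\theta+i\theta')(\lambda)\,w(\lambda+i)\,d\lambda
 -\int_0^1\!\!\int y\,\theta''(\lambda)\,w(\lambda+iy)\,d\lambda\,dy .
\]
It is obtained by differentiating
$\int(\theta+iy\theta')(\lambda)w(\lambda+iy)\,d\lambda$ in $y$. We apply it to
$w=f_\eta$ and to $w=f_0(\cdot+i\eta)$. Both families are bounded by $C_\theta/y$
and converge to $f_0$ for $y>0$. The claim follows by dominated convergence.

\smallskip
\noindent\textbf{Conclusion.}
The distribution $J-J_0$ is supported in $\{E\}$, so it is a finite combination of
derivatives of $\delta_E$. Therefore $e^{itE}(J-J_0)(\chi_t)$ is a polynomial in
$t$. It is bounded by $C\|\hat\chi\|_{L^1}$, hence it is constant. Furthermore,
Fourier inversion gives
\[
 \big|J(\chi_t)-2\pi i\la\psi',e^{-itH}\chi(H)\psi\ra\big|
 \le\int_{-\infty}^{-t}|\hat\chi(r)|\,dr\le\frac{M_\chi}{t}.
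\]
Together with \eqref{eq:J0}, this shows that for some constant $\ell$ and all
$t>0$,
\[
 \big|\la\psi',e^{-it(H-E)}\chi(H)\psi\ra-\ell\big|\le CM_\chi/t .
\]
Averaging over $t\in[T,2T]$ and letting $T\to\infty$, we find by the spectral
theorem that $\ell=\chi(E)\la\psi',\Pgs\psi\ra$.

Let $X(t):=e^{-itH}\chi(H)(\one-\Pgs)$. Then $\|X(t)\|\le M_\chi$ and
$X(-t)=X(t)^*$. By Lemma~\ref{lem:weight}, we have proven that
$\|\la Q\ra^{-1}X(t)\la Q\ra^{-1}\|\le CM_\chi\la t\ra^{-1}$ for all $t\in\R$. The
three lines theorem, applied to
$\zeta\mapsto\la Q\ra^{-\zeta}X(t)\la Q\ra^{-\zeta}$ on $0\le\re\zeta\le1$, gives
\eqref{eq:decay}.

Finally, let $\phi=\chi(H)\la Q\ra^{-s}\psi$, where now $\psi\in\cH$ is arbitrary.
By \eqref{eq:decay},
\[
 \big\|\la Q\ra^{-s}e^{-itH}\phi-e^{-itE}\la\gs,\phi\ra\la Q\ra^{-s}\gs\big\|
 \le CM_\chi\|\psi\|\la t\ra^{-s},
\]
and both vectors on the left have norm at most $M_\chi\|\psi\|$. Comparing the
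expectations of $O_s$ in these two vectors gives \eqref{eq:relax}.
\end{proof}

\begin{rema}
For $s=1$ the right side of \eqref{eq:decay} is square integrable in $t$. By
Plancherel's theorem and the density of $\D(Q)$, the spectrum of $H$ in
$(E,m_{Z^0}-\varepsilon)$ is purely absolutely continuous. This recovers
\cite[Theorem~2.5]{BFG}.
\end{rema}

\appendix

\section{Estimates on the kernels}\label{appA}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
By \eqref{eq:waves} and Bessel's inequality in $L^2(S^2;\C^4)$,
\[
 \sum_\nu\big|\partial_p^m\big(p^{-1}\psi_\pm((p,\nu),x)\big)\big|^2
 \le C|x|^{2m},\qquad m=0,1,2 .
\]
Since $f$ has compact support, \eqref{eq:h} and Minkowski's inequality show that
$h^{(l)}/(p_1p_2)$ and its derivatives of order at most two in $(p_1,p_2)$ are
bounded in $\ell^2(\mathcal A\times\mathcal A)$, uniformly in $p_1,p_2$ and
locally uniformly in $k$. Let $|Y|(p_1,p_2)$ denote the $L^2$ norm of a kernel in
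the variables $(\nu_1,\nu_2,\xi_3)$. By Hypotheses~\ref{hyp1} and~\ref{hyp2},
\[
 |F|\le Cp_1p_2,\qquad |F'|+|F''|\le C,
\]
and these three functions have bounded support. Integration in $(p_1,p_2)$ gives
the square integrability statements and the first three bounds. The last two
follow from $Y_\tau-Y=\int_0^\tau(Y')_r\,dr$ for $Y=F,F'$, since
$\|Y_r\|\le\|Y\|$ for every kernel.
\end{proof}

\section{Two bounds in Fock space}\label{appB}

The first is a case of the $N_\tau$ estimates of Glimm and Jaffe \cite{GJ}. The
second is a variant of a known comparison between second quantized operators; see
\cite{GGM2}.

\begin{proof}[Proof of Lemma~\ref{lem:form}]
Let $w\in L^2(d\xi_2d\xi_3)$. Smeared fermionic operators are bounded by the $L^2$
norm of the test function. Hence, for $b^\sharp=b$ or $b^*$,
\[
 \Big\|\int w\,b_-^\sharp(\xi_2)a(\xi_3)u\,d\xi_2d\xi_3\Big\|
 \le\int\|w(\cdot,\xi_3)\|\,\|a(\xi_3)u\|\,d\xi_3\le\|w\|\,\|N_Z^{1/2}u\| .
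\]
Taking adjoints in each sector of fixed $N_Z$ gives the same bound with $a^*$ in
place of $a$ and $N_Z+1$ in place of $N_Z$. Therefore
\[
 |\la v,W(Y)u\ra|\le2\,\|(N_Z+1)^{1/2}u\|
 \int\|b_+(\xi_1)v\|\,\|Y(\xi_1,\cdot)\|\,d\xi_1 .
\]
By the Cauchy--Schwarz inequality, the integral is at most $\|N^{1/2}v\|\|Y\|$,
and also at most $\|H_0^{1/2}v\|\|p_1^{-1/2}Y\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
The generator of $s_\tau$ is $-\beta$, where $\beta=\partial_p$ with domain
$\{u\in\mathfrak h:\partial_pu\in\mathfrak h,\ u(0)=0\}$. The operator $\beta$ is
closed and antisymmetric. Let $w\in C_0^\infty(\R^3\setminus\{0\};\C^4)$, and view
$V(p):=p\,w(p\,\cdot)$ as a function with values in $L^2(S^2;\C^4)$. An
integration by parts gives
\[
 \|\nabla w\|^2\ge\int_0^\infty\|\partial_pV-V/p\|^2\,dp
 =\int_0^\infty\|\partial_pV\|^2\,dp .
\]
Such $w$ are dense in $H^1(\R^3;\C^4)$. Hence $\D(q)\subset\D(\beta)$, and
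$\|\beta^*u\|=\|\beta u\|\le\|qu\|$ on $\D(q)$. By the Heinz--Kato inequality
\cite{Ka2}, these two bounds imply
$|\la u,\beta v\ra|\le\|q^{1/2}u\|\|q^{1/2}v\|$. In other words,
$\beta=q^{1/2}Tq^{1/2}$ as forms on $\D(q)$, with $\|T\|\le1$.

Let $\psi$ be an $n$-fermion vector whose fermionic part lies in the algebraic
tensor product of copies of $\D(q)$. Then $B\psi=\sum_j\beta_j\psi$, where the
index indicates the factor. We have $\|\beta_j\psi\|\le\|q_j\psi\|$ and, for
$j\ne m$,
\[
 |\la\beta_j\psi,\beta_m\psi\ra|=|\la\psi,\beta_j\beta_m\psi\ra|
 \le\|q_j^{1/2}q_m^{1/2}\psi\|^2=\la q_j\psi,q_m\psi\ra .
\]
Summing gives $\|B\psi\|\le\|Q\psi\|$. These vectors span a core for $Q$, and $B$
is closed, so the lemma follows.
\end{proof}

\begin{thebibliography}{GGM2}

\bibitem[AF]{AF} B.~Alvarez and J.~Faupin, \emph{Scattering theory for
mathematical models of the weak interaction}, arXiv:1809.02456.

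\bibitem[ABFG]{ABFG} W.~Aschbacher, J.-M.~Barbaroux, J.~Faupin and J.-C.~Guillot,
\emph{Spectral theory for a mathematical model of the weak interaction: the decay
of the intermediate vector bosons $W^\pm$, II}, Ann. Henri Poincar\'e \textbf{12}
(2011), 1539--1570.

\bibitem[BFS]{BFS} V.~Bach, J.~Fr\"ohlich and I.~M.~Sigal, \emph{Quantum
electrodynamics of confined nonrelativistic particles}, Adv. Math. \textbf{137}
(1998), 299--395.

\bibitem[BFG]{BFG} J.-M.~Barbaroux, J.~Faupin and J.-C.~Guillot, \emph{Local decay
for weak interactions with massless particles}, J. Spectr. Theory \textbf{9}
(2019), 453--512. Theorem numbers refer to arXiv:1611.07814.

\bibitem[BF]{BF} J.-F.~Bony and J.~Faupin, \emph{Resolvent smoothness and local
decay at low energies for the standard model of non-relativistic QED}, J. Funct.
Anal. \textbf{262} (2012), 850--888.

\bibitem[DJ]{DJ} J.~Derezi\'nski and V.~Jak\v si\'c, \emph{Spectral theory of
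Pauli--Fierz operators}, J. Funct. Anal. \textbf{180} (2001), 243--327.

\bibitem[FGS]{FGS} J.~Fr\"ohlich, M.~Griesemer and I.~M.~Sigal, \emph{Spectral
theory for the standard model of non-relativistic QED}, Comm. Math. Phys.
\textbf{283} (2008), 613--646.

\bibitem[GGM1]{GGM1} V.~Georgescu, C.~G\'erard and J.~S.~M{\o}ller,
\emph{Commutators, $C_0$-semigroups and resolvent estimates}, J. Funct. Anal.
\textbf{216} (2004), 303--361.

\bibitem[GGM2]{GGM2} V.~Georgescu, C.~G\'erard and J.~S.~M{\o}ller, \emph{Spectral
theory of massless Pauli--Fierz models}, Comm. Math. Phys. \textbf{249} (2004),
29--78.

\bibitem[GJ]{GJ} J.~Glimm and A.~Jaffe, \emph{Quantum field theory and statistical
mechanics}, Birkh\"auser, 1985.

\bibitem[H\"o]{Ho} L.~H\"ormander, \emph{The analysis of linear partial
differential operators I}, Springer, 1983.

\bibitem[HS]{HS} M.~H\"ubner and H.~Spohn, \emph{Spectral properties of the
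spin-boson Hamiltonian}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{62}
(1995), 289--323.

\bibitem[HSS]{HSS} W.~Hunziker, I.~M.~Sigal and A.~Soffer, \emph{Minimal escape
velocities}, Comm. Partial Differential Equations \textbf{24} (1999), 2279--2295.

\bibitem[JP]{JP} V.~Jak\v si\'c and C.-A.~Pillet, \emph{On a model for quantum
friction. I. Fermi's golden rule and dynamics at zero temperature}, Ann. Inst. H.
Poincar\'e Phys. Th\'eor. \textbf{62} (1995), 47--68.

\bibitem[JMP]{JMP} A.~Jensen, \'E.~Mourre and P.~Perry, \emph{Multiple commutator
estimates and resolvent smoothness in quantum scattering theory}, Ann. Inst. H.
Poincar\'e Phys. Th\'eor. \textbf{41} (1984), 207--225.

\bibitem[Ka1]{Ka2} T.~Kato, \emph{Notes on some inequalities for linear
operators}, Math. Ann. \textbf{125} (1952), 208--212.

\bibitem[Ka2]{Ka} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd
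ed., Springer, 1976.

\bibitem[Mo]{Mo} \'E.~Mourre, \emph{Absence of singular continuous spectrum for
certain self-adjoint operators}, Comm. Math. Phys. \textbf{78} (1981), 391--408.

\bibitem[Pi]{Pi} A.~Pizzo, \emph{One-particle (improper) states in Nelson's
massless model}, Ann. Henri Poincar\'e \textbf{4} (2003), 439--486.

\bibitem[Sk]{Sk} E.~Skibsted, \emph{Spectral analysis of $N$-body systems coupled
to a bosonic field}, Rev. Math. Phys. \textbf{10} (1998), 989--1026.

\bibitem[Th]{Th} B.~Thaller, \emph{The Dirac equation}, Springer, 1992.

\end{thebibliography}

\end{document}
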